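\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{nota}{Notation}
\newtheorem{rem}{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}

\title{V\'en\'ereau polynomials and one linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14R10, 14R25.\\
\mbox{\hspace{11pt}}{\it Key words}: V\'en\'ereau polynomial, variable,
affine plane bundle, triangular automorphism.}

\begin{document}

\begin{abstract}
Let
$$v_n=y+x^n(xz+y(yu+z^2)),\qquad n\ge 1.$$
Kaliman and Zaidenberg proved that $(x,v_n):\A^4\to\A^2$ is an
$\A^2$-bundle away from the origin and found its transition function.
By trivializing this bundle for $n\ge3$ they recovered V\'en\'ereau's
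theorem that these $v_n$ are variables over $\C[x]$.

We give a short proof of these results. The total space of the bundle
is an open part of the hypersurface $x^3z+y^2\eta=x^2t-yt^2$ in $\A^5$,
whose equation is linear in $z,\eta$ and does not involve $n$. Local
triviality then comes from a $2\times2$ matrix of determinant one, and
triviality for $n\ge3$ from a triangular substitution.
\end{abstract}

\maketitle

In his thesis \cite{Ve}, V\'en\'ereau introduced the polynomials
$$v_n=y+x^n(xz+y(yu+z^2))\in B:=\C[x,y,z,u],\qquad n\ge1,$$
and proved that for $n\ge 3$ they are \emph{$x$-variables}, meaning
that $B=\C[x,v_n,f,g]$ for some $f,g\in B$. Kaliman and Zaidenberg
\cite{KZ} approached them through the map $(x,v_n):\A^4\to\A^2$. Its
fiber over the origin is the plane $x=y=0$, so it restricts to a map
$$\lambda_n:X\to\A^2\setminus\{\bar0\},\qquad\text{where}\qquad
X:=\A^4\setminus\{x=y=0\}.$$
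Their theorem has three parts:

\smallskip

$\bullet$ $v_n$ is an $x$-variable exactly when $\lambda_n$ is a trivial
$\A^2$-bundle;

\smallskip

$\bullet$ for all $n\ge1$, $\lambda_n$ is a Zariski locally trivial
$\A^2$-bundle, with an explicit triangular transition function;

\smallskip

$\bullet$ for $n\ge3$ this bundle is trivial, and $x,v_n$ are components
of an explicit automorphism of $\A^4$.

\smallskip

\noindent
The first part is formal. The second is obtained in \cite{KZ} by
separate computations for $n=1$, $n=2$ and $n\ge3$. The third is
obtained by factoring the transition function, with a computer check.

Shorter arguments have appeared since. Blanc and Poloni \cite{BP} treat
all $n$ together. They write down a candidate for the chart over
$v_n\ne0$, check that its poles along $x=0$ cancel, and use that it is
birational with Jacobian one. They then trivialize the bundle by means
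of their bivariables. V\'en\'ereau's theorem by itself can be proved by
conjugating an elementary automorphism over $\C[x,x^{-1}]$ and
controlling the denominators by Taylor's formula
\cite[Theorem 4]{Le}, or equivalently by exponentiating a locally
nilpotent derivation (cf.\ \cite{Fr}). Lewis \cite{Le} showed that
$v_2$ is an $x$-variable too. The conjectures of Abhyankar--Sathaye and
Dolgachev--Weisfeiler, which motivated this work, now have announced
counterexamples \cite{O1,O2,ADWW}. To our knowledge the status of $v_1$
is still open, and we do not decide it.

This note derives the second and third parts from one observation: $X$
can be described by a single equation that is linear in two of its
variables (Lemma~\ref{model}). The chart over $v_n\neq0$ then comes from
solving this linear equation (Proposition~\ref{loc}), and
V\'en\'ereau's automorphism becomes the restriction of a triangular map
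(Proposition~\ref{triv}). The maps we arrive at are the known ones. The
gain is that they are regular and invertible by construction, so no
cancellation of poles, Jacobian criterion, derivation or factorization
of cocycles is needed.

Several ingredients are borrowed. The polynomials $w,t,\eta$ below come
from the Nagata automorphism; they occur, along with identity
\eqref{quad}, in \cite{KZ,Le}. The closest precedent for
Lemma~\ref{model} is in \cite{BP}, where $X$ is viewed as an
$\A^1$-bundle over $(\A^2\setminus\{\bar0\})\times\A^1$, and where the
bivariable used for $n\ge3$ is $t$ in other letters. Describing
additive group torsors over the punctured plane by a linear equation is
a standard device; see e.g.\ \cite{DuF}.

We begin with the formal part. Its proof is that of
\cite[Proposition~1]{KZ} and is included for completeness.

\begin{prop}\label{equi}
Let $v\in B$ and $\Phi=(x,v):\A^4\to\A^2$, and assume that
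$\Phi^{-1}(\bar0)$ has codimension two. Each of the following
properties implies the others:
\begin{enumerate}
\item[(i)] $v$ is an $x$-variable;
\item[(ii)] $\Phi$ is a Zariski locally trivial $\A^2$-bundle;
\item[(iii)] $\Phi$ is a trivial $\A^2$-bundle;
\item[(iv)] $\Phi$ is a trivial $\A^2$-bundle over
$\A^2\setminus\{\bar0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Properties (i) and (iii) say the same thing, and they imply (ii) and
(iv). Removing a closed set of codimension two from $\A^4$ does not
change the ring of regular functions. Taking regular functions in (iv)
therefore gives $B=\C[x,v,f,g]$, which is (i).

The implication (ii)$\Rightarrow$(iii) is not used below. It holds
because a finitely presented, locally polynomial algebra is the
symmetric algebra of a finitely generated projective module \cite{BCW},
and such modules over $\C[x,v]$ are free by the Quillen--Suslin theorem
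\cite{Qu}.
\end{proof}

\begin{nota}
Put
$$w=z^2+yu,\qquad t=xz+yw,\qquad \eta=x^2u-(t+xz)w,$$
and write $v=v_n=y+x^nt$. Thus $\C[x,y,t]=\C[x,v,t]$. Since $yw=t-xz$,
we have $y\eta=x^2yu-t^2+x^2z^2$, that is,
\begin{equation}\label{quad}
y\eta+t^2=x^2w.
\end{equation}
Multiplying by $y$ and using $yw=t-xz$ again, we get
\begin{equation}\label{lin}
x^3z+y^2\eta=x^2t-yt^2.
\end{equation}
In the space $\A^5$ with independent coordinates $x,y,t,z,\eta$, let
$H$ be defined by equation \eqref{lin} and the condition
$(x,y)\ne(0,0)$.
\end{nota}

\begin{lem}\label{model}
The map $(x,y,t,z,\eta):X\to H$ is an isomorphism.
\end{lem}

\begin{proof}
Where $y\ne0$, equation \eqref{lin} merely expresses $\eta$ through
$x,y,t,z$, so these are coordinates on this part of $H$. They are also
coordinates on the part $y\neq0$ of $X$, because $u=(t-xz-yz^2)/y^2$.

Where $x\ne0$, equation \eqref{lin} merely expresses $z$ through
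$x,y,t,\eta$. These four functions are also coordinates on the part
$x\ne0$ of $X$, because we recover in turn
$$w=\frac{y\eta+t^2}{x^2},\qquad z=\frac{t-yw}{x},\qquad
u=\frac{\eta+(t+xz)w}{x^2}.$$
In both cases algebraic independence is automatic, as $\dim X=4$.
\end{proof}

From now on we identify $X$ with $H$.

\begin{prop}\label{loc}
Let $n\ge1$.

{\rm(a)} The map $\lambda_n$ is a trivial $\A^2$-bundle over each of the
open sets $U_0=\{x\ne0\}$ and $U_1=\{v\ne0\}$.

{\rm(b)} As trivializations one can take $(t,\xi_0)$ over $U_0$ and
$(t,\xi_1)$ over $U_1$, where $\xi_0=\eta/x^3$,
$\xi_1=\xi_0+g_n/x^3$, and
$$g_n=\frac{t^2}{v}-\frac{x^2t}{v^2}+
\begin{cases}
0, & n\ge3,\\
x^2t^3/v^2, & n=2,\\
xt^3/v^2+x^2t^4/v^3, & n=1.
\end{cases}$$
\end{prop}

\begin{proof}
(a) Over $U_0$ we have just found the coordinates $x,y,t,\eta$, and we
may replace $y$ by $v$.

Over $U_1$ the condition $(x,y)\ne(0,0)$ is automatic. So
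$\lambda_n^{-1}(U_1)$ is the whole hypersurface \eqref{lin} in
$\Spec S[z,\eta]$, where $S=\C[x,v,v^{-1},t]$. In $S/(x^3)$ the element
$y=v-x^nt$ is a unit plus a nilpotent, hence a unit. Choose $a,b\in S$
with $ax^3+by^2=1$. The linear forms
$$x^3z+y^2\eta\qquad\text{and}\qquad \xi:=-bz+a\eta$$
have determinant one, so they can replace $z,\eta$ as variables over
$S$. Equation \eqref{lin} sets the first equal to an element of $S$ and
leaves the second free. Hence
$\lambda_n^{-1}(U_1)=\Spec S[\xi]=U_1\times\Spec\C[t,\xi]$.

(b) By \eqref{lin},
$$x^3\xi=\eta-b(x^3z+y^2\eta)=\eta+b(yt^2-x^2t).$$
In $S/(x^3)$ we have $b=y^{-2}$, and the geometric series gives
$$b(yt^2-x^2t)=\frac{t^2}{v-x^nt}-\frac{x^2t}{v^2}=g_n.$$
Thus $\xi_1-\xi\in S$, and $S[\xi_1]=S[\xi]$.
\end{proof}

These are exactly the charts and transition functions of
\cite[Proposition~2]{KZ}, where $g_n$ is written as $p_n(t)/v_n^l$.

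\begin{prop}\label{triv}
For $n\ge3$ the bundle $\lambda_n$ is trivial.
\end{prop}

\begin{proof}
Put $e=x^{n-3}t$. Let $\sigma$ be the triangular automorphism of $\A^5$
that fixes $x,t,\eta$ and replaces $y,z$ by
$$v=y+x^3e,\qquad Z=z-e\bigl((v+y)\eta+t^2\bigr).$$
It adds $x^3e((v+y)\eta+t^2)$ to $y^2\eta+yt^2$ and subtracts the same
amount from $x^3z$. So it preserves equation \eqref{lin}. It also
preserves the locus $x=y=0$, and hence restricts to an automorphism of
$X$. Now $\lambda_n=(x,y)\circ\sigma$, and the projection
$(x,y):X\to\A^2\setminus\{\bar0\}$ is a trivial bundle.
\end{proof}

\begin{cor}[V\'en\'ereau]\label{ven}
If $n\ge3$, then $v_n$ is an $x$-variable. Explicitly,
$B=\C[x,v_n,Z,\theta]$, where
$$Z=z-e(v_n\eta+x^2w),\qquad
\theta=u+e\bigl(\eta(Z+z-x^2ew)-xw^2\bigr).$$
\end{cor}

\begin{proof}
The automorphism $\sigma^*$ of $\mathcal O(X)=B$ sends $x,y,z$ to
$x,v,Z$, which proves the first claim. By \eqref{quad}, $Z$ has the
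stated form and $\sigma^*w=w+xe\eta$. Applying $\sigma^*$ to
$x^2u=\eta+(t+xz)w$ now gives
$$x^2(\sigma^*u-u)=xe\bigl(\eta(t+xZ)-w(v\eta+x^2w)\bigr).$$
Since $t-vw=xz-x^3ew$, this says that $\sigma^*u=\theta$.
\end{proof}

In the notation of \cite[Corollary~1]{KZ}, $Z=-\zeta^{(n)}$ and
$\theta=\theta^{(n)}$. All three parts of the theorem are now proved.
We close with two later results that follow from the same description
of $X$.

\begin{rem}
\emph{The polynomial $v_2$ is an $x$-variable.} The result, the
substitution and the criterion used here are due to Lewis
\cite[Theorems 5 and 7]{Le}; Lemma~\ref{model} only shortens the
verification.

Let $A=\C[x,y,t,\eta]\subset B$ and $q=y\eta+t^2=x^2w$. Consider the
group of $\C[x]$-automorphisms $\tau$ of the polynomial ring $A$ that
are the identity modulo $x$ and fix $q$ modulo $x^3$. For such a
$\tau$,
$$\tau(x^2t-yq)\equiv x^2\bigl(\tau(t)-\tau(y)w\bigr)
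\equiv x^2(t-yw)\equiv0\pmod{x^3B}.$$
Write $\tau(x^2t-yq)=x^3z'$ with $z'\in B$. Then
$(x,\tau(y),\tau(t),z',\tau(\eta))$ is a morphism $X\to H=X$, so $\tau$
extends to an endomorphism of $B$. As $B\subset A[x^{-1}]$, the
extensions of $\tau$ and $\tau^{-1}$ are mutually inverse. It remains to
take
$$\tau(y)=y+x^2t=v_2,\qquad \tau(t)=t-\tfrac12x^2\eta,\qquad
\tau(\eta)=\eta,$$
for which $\tau(q)=q+\frac14x^4\eta^2$.
\end{rem}

\begin{rem}
Following Daigle and Freudenburg \cite{DaF}, take $w=P(z)+yu$, where $P$
has degree $d\ge2$ and coefficients in any field, and define $t$ and
$v$ as before. Put $Q=x^dP(t/x)$, a polynomial in $x,t$. Then
$\eta=(x^dw-Q)/y$ is a polynomial, and \eqref{lin} becomes
$$x^{d+1}z+y^2\eta=x^dt-yQ.$$
Lemma~\ref{model} still holds. Indeed, where $y\ne0$ we have
$u=(t-xz-yP(z))/y^2$. Where $x\ne0$ we recover $w$ and $z$ as before,
and then
$$u=\frac{\eta}{x^d}+\frac{P(z+yw/x)-P(z)}{y},$$
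the last fraction being a polynomial in $x^{-1},y,z,w$. The proofs of
Propositions \ref{loc}(a) and \ref{triv} apply with $x^{d+1}$ and $Q$ in
place of $x^3$ and $t^2$. They give local triviality over the punctured
plane for all $n\ge1$ and triviality for $n>d$, as found in \cite{BP}.
\end{rem}

\end{document}
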